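# Suppression of blow-up in the 3D Navier–Stokes and Euler equations by linear noise in one velocity component

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the three-dimensional incompressible Navier–Stokes and Euler equations with a linear Itô noise acting on the vertical velocity only. For the Navier–Stokes equations we prove that every $H^1$ datum gives a global strong solution with probability tending to one as the noise intensity grows. This answers a question of Brandt and Kukavica. It follows from a general theorem: if the noise is given by a bounded self-adjoint Fourier multiplier, then the large noise limit is the deterministic equation projected onto the kernel of the multiplier. For the Euler equations with data in $H^s$, $s>5/2$, we prove that the one-component noise postpones blow-up beyond any given time with high probability, uniformly in the viscosity. All results hold on the torus and on the whole space, with algebraic probability bounds for the one-component noise.

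**Mathematics Subject Classification:** 60H15, 35Q30, 35Q31, 35R60

**Keywords:** stochastic Navier–Stokes equations, stochastic Euler equations, degenerate multiplicative noise, blow-up, regularization by noise

## 1 Introduction

Let $O$ be $\mathbb T^3$ or $\mathbb R^3$. This paper is about the Itô equation
$$du+\big(B(u,u)-\nu\Delta u\big)dt=\beta Gu\,dW,\qquad u(0)=u_0,\tag{1.1}$$
for a divergence-free field $u$ on $O$. Here $B(u,v)=\mathcal P(u\cdot\nabla v)$, $\mathcal P$ is the Leray projection, $\nu\ge0$, $\beta>0$, and $W$ is a real Brownian motion. The operator $G$ is bounded and self-adjoint, and may have a large kernel. The main example is
$$G=K,\qquad Ku:=\mathcal P(u_3e_3).\tag{1.2}$$
In this case only the equation for the vertical velocity is perturbed, before the pressure is eliminated.

When $G$ is the identity, an exponential change of variables turns the noise into a random damping. Together with the martingale maximal inequality, this gives global solutions with high probability for large $\beta$. See [GV14] for the Euler equations and [RZZ14] for a class of dissipative equations. Blow-up can also be suppressed or delayed by superlinear noise [BMX25], and by noise of transport type [FL21, Ag26, JR26]. These noises act on all components of the velocity.

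The noise (1.2) was studied by Brandt and Kukavica [BK26], for $\nu>0$ and $O=\mathbb T^3$. Let $S$ be the orthogonal projection onto $\ker K=\{u:u_3=0\}$, and let $\tau$ be the lifetime of the strong solution. For $u_0\in H^1$ they prove
$$\liminf_{\beta\to\infty}\mathbb P(\tau=\infty)\ge 1-2\sqrt2\,\nu^{-1}\sum_{\xi\neq0}|\xi|^{-1}|\widehat{Su_0}(\xi)|$$
[BK26, Theorem 2.7]. So the probability tends to one if $Su_0=0$, but the bound is empty if $Su_0$ is large. They leave open whether it tends to one for arbitrary data [BK26, Remark 2.8(2)]. They do obtain this conclusion for a nonlinear noise, whose intensity is a power of a Sobolev norm. For axisymmetric flows with noise in the swirl, see [Sw26].

In the first part of the paper we answer their question. For $\nu>0$, $G=K$ and $\|u_0\|_{H^1}\le M$, we prove (Theorem 6.1)
$$\mathbb P(\tau=\infty)\ge1-C(M,\nu)\,\beta^{-1/2}(\log\beta)^{3/2},\qquad\beta\ge2 .$$
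The solution need not become small as $\beta\to\infty$. For a general Fourier multiplier $G$, it converges to the solution of
$$\partial_tv-\nu\Delta v+\Pi B(v,v)=0,\qquad v(0)=\Pi u_0,\tag{1.3}$$
where $\Pi$ is the orthogonal projection onto $\ker G$ (Theorem 4.3). Regularity of (1.3) is both sufficient and necessary for bounds on (1.1) that are uniform in $\beta$ (Corollary 4.4).

We use two ideas from [BK26]. One is that the norm of Lei and Lin [LL11], computed in an eigenbasis of the noise, has no Itô correction. The other, used there for the nonlinear noise, is comparison with a reduced flow. The new ingredient is Lemma 4.2, which obtains the damping from the quadratic variation of a nonnegative local martingale. It applies at all times and in the presence of a large force.

In the second part we remove the viscosity. For $G=K$, $s>5/2$, $\|u_0\|_{H^s}\le M$ and $T<\infty$, we prove (Theorem 5.3)
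$$\mathbb P(\tau>T)\ge1-\beta^{-\kappa},\qquad \kappa=\frac{2s-5}{32s},$$
for all $\nu\in[0,1]$ and $\beta\ge\beta_0(s,M,T)$. We know of no earlier result of this kind for the Euler equations with a one-component linear noise.

A different method is needed here. The Lei–Lin norm loses a derivative when $\nu=0$, while the usual $H^s$ estimate only gives the growth bound $e^{C\beta^2t}$. We cut the spectrum of $K$ into thin logarithmic bands and add up the $H^s$ norms of the pieces, raised to the power $1-1/\log\beta$. This slight concavity absorbs the Itô correction. The transport between the bands costs only a factor $\exp(C(\log\beta)^{3/4})$, which the damping overcomes. We do not claim global existence for $\nu=0$, or almost sure global existence for fixed $\beta$.

Section 2 fixes notation, and Section 3 contains the local theory. The viscous problem is treated in Section 4 and the inviscid problem in Section 5. Section 6 applies Section 4 to noise in one component, noise at small scales, and noise in one helicity.

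## 2 Notations and preliminaries

We write $f(x)=\int_\Xi\hat f(\xi)e^{ix\cdot\xi}d\xi$. On $\mathbb R^3$, $\Xi=\mathbb R^3\setminus\{0\}$ carries Lebesgue measure. On $\mathbb T^3=(\mathbb R/2\pi\mathbb Z)^3$, velocities have mean zero and $\Xi=\mathbb Z^3\setminus\{0\}$ carries counting measure. The symbols $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to $L^2(O,(2\pi)^{-3}dx)$. The subscript $h$ denotes the first two coordinates. Initial data are deterministic, real and divergence-free. Set
$$\langle\xi\rangle=(1+|\xi|^2)^{1/2},\quad \Lambda=(1-\Delta)^{1/2},\quad \|f\|_{H^s}=\|\Lambda^sf\|,\quad \|f\|_{X^r}=\int_\Xi|\xi|^r|\hat f|\,d\xi .$$
Then $X^0\subset L^\infty$. Also $H^s\subset X^{-1}$ for $s>1/2$, and $H^s\subset X^0\cap X^1$ for $s>5/2$. The Cauchy–Schwarz inequality and the formula $B(u,f)=\mathcal P\operatorname{div}(u\otimes f)$ give
$$\|f\|_{X^0}^2\le\|f\|_{X^{-1}}\|f\|_{X^1},\qquad \|f\|_{X^0}^2\le C\|\nabla f\|\|\Delta f\|,\qquad\|B(u,f)\|_{X^{-1}}\le\|u\|_{X^0}\|f\|_{X^0}.\tag{2.1}$$

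Let $Q$ be a matrix Fourier multiplier and $\operatorname{div}u=0$. With $\xi'=\xi-\zeta$ we have
$$\big([Q,u\cdot\nabla]f\big)^\wedge(\xi)=i\int(\hat u(\zeta)\cdot\xi')\,\big(Q(\xi)-Q(\xi')\big)\hat f(\xi')\,d\zeta,\qquad \hat u(\zeta)\cdot\xi'=\hat u(\zeta)\cdot\xi .\tag{2.2}$$
Since $|\langle\xi\rangle^s-\langle\xi'\rangle^s|\le C|\zeta|(\langle\xi'\rangle^{s-1}+\langle\zeta\rangle^{s-1})$ for $s\ge1$, Young's inequality yields
$$\|[\Lambda^s,u\cdot\nabla]u\|\le C\|u\|_{X^1}\|u\|_{H^s}.\tag{2.3}$$
We also use, for nonzero vectors $a,b$,
$$\Big|\frac a{|a|}-\frac b{|b|}\Big|\le\frac{2|a-b|}{\max(|a|,|b|)}.\tag{2.4}$$

Throughout the paper $G$ satisfies the following condition.

**(G.1)** $G$ is a Fourier multiplier. Its symbol $G(\xi)$ is a Hermitian operator on $\xi^\perp=\{a\in\mathbb C^3:a\cdot\xi=0\}$. It is bounded and measurable in $\xi$, and $G(-\xi)=\overline{G(\xi)}$.

Choose a measurable orthonormal eigenbasis of $G(\xi)$, with eigenvalues $\mu_1(\xi),\mu_2(\xi)$. For divergence-free $f$, let $f^1(\xi),f^2(\xi)$ be the coordinates of $\hat f(\xi)$ in this basis. Thus $|\hat f|\le|f^1|+|f^2|\le\sqrt2|\hat f|$.

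The operator $K$ satisfies (G.1). Its symbol is $\lambda(\xi)R(\xi)$, where
$$\lambda(\xi)=\frac{|\xi_h|^2}{|\xi|^2},\qquad R(\xi)=n(\xi)\otimes n(\xi),\qquad n(\xi)=\Big(-\frac{\xi_3}{|\xi|}\frac{\xi_h}{|\xi_h|},\frac{|\xi_h|}{|\xi|}\Big),\tag{2.5}$$
and $R(\xi)=0$ if $\xi_h=0$. On divergence-free fields, $S=I-R$ and $|\hat u_3|=\sqrt\lambda\,|R\hat u|$.

The following two lemmas are elementary. The first one is classical.

**Lemma 2.1.** Let $N\ge0$ be a continuous local martingale with deterministic $N_0$. For $x>0$,
$$\mathbb P\big(\sup_tN_t\ge x\ \text{ or }\ \langle N\rangle_\infty\ge x^2\big)\le2N_0/x .$$

*Proof.* We may assume $N_0<x$. The maximal inequality gives $\mathbb P(\sup N\ge x)\le N_0/x$. If $\sigma$ is the hitting time of $x$, then $\mathbb E\langle N\rangle_\sigma\le\sup_t\mathbb EN_{t\wedge\sigma}^2\le xN_0$. Now apply Markov's inequality. $\square$

**Lemma 2.2.** If $F\ge0$ is nonincreasing on $(0,1]$ and $\rho>0$, then
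$$\int_{\rho\le|\xi|<2\rho,\ \lambda(\xi)>0}F(\lambda(\xi))\,d\xi\le C\rho^3\int_0^1F(\theta)\,d\theta .$$

*Proof.* By the layer cake formula it suffices to take $F=1_{(0,\theta]}$. The relevant set lies in $\{0<|\xi_h|\le2\rho\sqrt\theta,\ |\xi_3|<2\rho\}$, which has measure at most $C\theta\rho^3$. This holds on the lattice too, where the set is empty unless $2\rho\sqrt\theta\ge1$. $\square$

## 3 Local existence and uniqueness

Fix a stochastic basis satisfying the usual conditions and carrying $W$.

**Definition 3.1.** A local solution of (1.1) is a pair $(u,\tau)$, where $\tau>0$ is a stopping time and $u$ is adapted and satisfies (1.1) weakly on $[0,\tau)$. It is maximal in a given class of paths if it extends every local solution in that class.

The operators $\Gamma(t)=\exp(\beta W_tG-\frac12\beta^2tG^2)$ and their inverses are bounded multipliers, continuous in $t$. By Itô's formula, $u$ solves (1.1) exactly when $y=\Gamma^{-1}u$ solves
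$$\partial_ty-\nu\Delta y+\Gamma^{-1}B(\Gamma y,\Gamma y)=0,\qquad y(0)=u_0.\tag{3.1}$$

**Proposition 3.2.** (i) Let $\nu>0$ and $u_0\in X^{-1}$. There is a unique maximal solution with paths in $C([0,\tau);X^{-1})\cap L^1_{loc}([0,\tau);X^1)$, and
$$\int_0^\tau\|u\|_{X^0}^2dt=\infty\quad\text{on }\{\tau<\infty\}.\tag{3.2}$$
If also $u_0\in H^k$ with $k\in\{0,1\}$, then $u\in C([0,\tau);H^k)\cap L^2_{loc}([0,\tau);H^{k+1})$. The same statements hold for (1.3).

(ii) Let $G=K$, $\nu\ge0$, $s>5/2$ and $u_0\in H^s$. There is a unique maximal solution with paths in $C([0,\tau);H^s)$, and $\limsup_{t\uparrow\tau}\|u(t)\|_{H^s}=\infty$ on $\{\tau<\infty\}$.

*Proof.* We solve (3.1) path by path. The solution up to time $t$ depends measurably on $W|_{[0,t]}$ alone, so it is adapted.

(i) Integration in $\xi$ shows that the solution of $\partial_th-\nu\Delta h=f$, $h(0)=a$, satisfies
$$\|h(t)\|_{X^{-1}}+\nu\int_0^t\|h\|_{X^1}dr\le\|a\|_{X^{-1}}+\int_0^t\|f\|_{X^{-1}}dr .$$
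By (2.1), the bilinear Duhamel operator of (3.1) is therefore bounded on $L^2(0,T;X^0)$. The norm of $e^{\nu t\Delta}u_0$ in this space tends to zero with $T$. The contraction principle gives existence and uniqueness. If the integral in (3.2) and $\tau$ are both finite, then $y$ has a limit in $X^{-1}$ at $\tau$ and can be continued.

For persistence, regard $y$ as the solution of the linear equation $\partial_ty-\nu\Delta y=-\Gamma^{-1}B(u,\Gamma y)$. We have $\|B(u,f)\|_{H^{k-1}}\le C\|u\|_{X^0}\|f\|_{H^k}$. So on short intervals the Picard iteration for this equation converges both in $L^2_tX^0$ and in $C_tH^k\cap L^2_tH^{k+1}$. The proof for (1.3) is identical.

(ii) The symbol of $K$ is $\mathcal P(\xi)e_3\otimes\mathcal P(\xi)e_3$, which is smooth and homogeneous of degree zero. The symbols of $\Gamma^{\pm1}$ have the same properties. Hence (2.2) and (2.4) give $\|[\Gamma^{-1},u\cdot\nabla]f\|\le C\|u\|_{X^1}\|f\|$, with a random constant that is locally bounded in time. Together with (2.3) and $\operatorname{div}u=0$, this gives
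$$|\langle\Lambda^sy,\Lambda^s\Gamma^{-1}B(\Gamma y,\Gamma y)\rangle|\le C\|y\|_{X^1}\|y\|_{H^s}^2,\qquad |\langle f,\Gamma^{-1}B(u,\Gamma f)\rangle|\le C\|u\|_{X^1}\|f\|^2$$
for divergence-free $f$. These are the estimates on which the classical energy method for the Euler and Navier–Stokes equations rests [MB02, Chapter 3]. That method gives existence, uniqueness, continuity in $H^s$ and the continuation criterion. $\square$

For $H^1$ data, the solution in (i) is the usual strong solution. Indeed, strong solutions lie in $L^2_{loc}X^0$ by (2.1).

## 4 Non-explosion in the presence of viscosity

In this section $\nu>0$. Replacing $u(t)$ by $\nu^{-1}u(t/\nu)$ and $\beta$ by $\beta/\sqrt\nu$, we take $\nu=1$ in the lemmas and proofs. We abbreviate $\sum_{j=1}^2\int_\Xi d\xi$ by $\int_I$, where $I=\Xi\times\{1,2\}$.

We begin with the linear equation
$$dz=(\Delta z+f)\,dt+\beta Gz\,dW,\qquad z(0)=a.\tag{4.1}$$
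Here $a\in X^{-1}$ and $f$ are divergence-free, and $f$ is progressively measurable with paths in $L^1_{loc}([0,\infty);X^{-1})$.

**Lemma 4.1.** There are adapted majorants $y^j(t,\xi)\ge|z^j(t,\xi)|$ such that, for all measurable weights $0\le w_j(\xi)\le|\xi|^{-1}$,
$$\int_Iw_jy^j(t)+\int_0^t\!\!\int_Iw_j|\xi|^2y^j\,dr=\int_Iw_j|a^j|+\int_0^t\!\!\int_Iw_j|f^j|\,dr+\beta\int_0^t\Big(\int_Iw_j\mu_jy^j\Big)dW.\tag{4.2}$$

*Proof.* Put
$$E_j(t,r)=\exp\big(-(|\xi|^2+\tfrac12\beta^2\mu_j^2)(t-r)+\beta\mu_j(W_t-W_r)\big).$$
Then $z^j(t)=E_j(t,0)a^j+\int_0^tE_j(t,r)f^j(r)\,dr$. Define $y^j$ by the same formula with $|a^j|$ and $|f^j|$. It solves
$$dy^j=(|f^j|-|\xi|^2y^j)\,dt+\beta\mu_jy^j\,dW.$$
Since $G$ is bounded, there is a random constant $C$, independent of $\xi$, with
$$\sup_{t\le T}y^j+\int_0^T|\xi|^2y^jdt\le C\Big(|a^j|+\int_0^T|f^j|dt\Big).$$
The right side is integrable against $w_j$. So the stochastic Fubini theorem [Ve12] applies and gives (4.2). $\square$

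Without noise, the heat equation maps data with the weight $|\xi|^{-1}$ into $L^2_tX^0$. The next lemma shows that, in probability, the noise improves this weight to $(|\xi|+\beta|\mu_j|)^{-1}$. A bound for the supremum in time with a similar gain should not be expected, because large linear noise produces short spikes [BB18].

**Lemma 4.2.** Suppose that $a$ and $f$ are deterministic, and put
$$\varepsilon=\int_I\frac{|a^j|+\int_0^\infty|f^j|\,dt}{|\xi|+\beta|\mu_j|}.$$
Then $\mathbb P(\|z\|_{L^2(0,\infty;X^0)}>x)\le C\varepsilon/x$ for all $x>0$, with an absolute constant $C$.

*Proof.* Split $I$ into $I_0=\{\beta|\mu_j|\le|\xi|\}$ and $I_\pm=\{\pm\beta\mu_j>|\xi|\}$. We apply (4.2) three times, with
$$w=|\xi|^{-1}1_{I_0}\qquad\text{and}\qquad w=(\beta|\mu_j|)^{-1}1_{I_\pm}.$$
Each weight is at most $|\xi|^{-1}$, and at most $2/(|\xi|+\beta|\mu_j|)$. In each case the local martingale
$$N_t=\int_Iw_j\Big(|a^j|+\int_0^\infty|f^j|\,dr\Big)+\beta\int_0^t\Big(\int_Iw_j\mu_jy^j\Big)dW$$
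dominates the left side of (4.2). Hence $N\ge0$, and $N_0\le2\varepsilon$.

For the first weight, the Cauchy–Schwarz inequality gives
$$\int_0^\infty\Big(\int_{I_0}y^j\Big)^2dt\le\sup_t\int_{I_0}\frac{y^j}{|\xi|}\cdot\int_0^\infty\!\!\int_{I_0}|\xi|y^j\,dt\le\big(\sup_tN_t\big)^2.$$
For the other two weights,
$$\int_0^\infty\Big(\int_{I_\pm}y^j\Big)^2dt=\langle N\rangle_\infty .$$
Since $\|z\|_{X^0}\le\int_Iy^j$, the claim follows from Lemma 2.1. $\square$

**Theorem 4.3.** Assume (G.1), and let $u_0\in X^{-1}$ and $T\in(0,\infty]$. Suppose that the solution of (1.3) exists on $[0,T)$ and that $V:=\|v\|_{L^2(0,T;X^0)}<\infty$. Set
$$\varepsilon_\beta=\int_{I\cap\{\mu_j\ne0\}}\frac{|u_0^j|+\int_0^T|B(v,v)^j|\,dt}{|\xi|+\beta|\mu_j|}.\tag{4.3}$$
Then $\varepsilon_\beta\to0$ as $\beta\to\infty$, and for $0<\eta\le1$,
$$\mathbb P\big(\tau\ge T,\ \|u-v\|_{L^2(0,T;X^0)}\le\eta\big)\ge1-C\eta^{-1}\varepsilon_\beta\log(e+1/\varepsilon_\beta).$$
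The constant $C$ depends only on $\nu$ and on an upper bound for $V$.

*Proof.* By (2.1), $B(v,v)\in L^1(0,T;X^{-1})$. So $\varepsilon_\beta\to0$ by dominated convergence.

[Step 1] (The linear correction) Let $z$ solve (4.1) with
$$a=(I-\Pi)u_0,\qquad f=-1_{[0,T)}(I-\Pi)B(v,v).$$
Put $Z_t=\|z\|_{L^2(0,t;X^0)}$. Lemma 4.2 gives
$$\mathbb P(Z_T>x)\le C\varepsilon_\beta/x,\qquad\text{hence}\qquad\mathbb E\min(Z_T,1)\le C\varepsilon_\beta\log(e+1/\varepsilon_\beta).\tag{4.4}$$

[Step 2] (The remainder) Since $Gv=0$, the remainder $r=u-v-z$ solves (4.1) on $[0,\tau\wedge T)$ with $a=0$ and $f=B(v,v)-B(u,u)$. After localization, let $y^j$ be its majorants from Lemma 4.1. Put
$$Y=\int_I|\xi|^{-1}y^j,\qquad D=\int_I|\xi|y^j .$$
Then $\|r\|_{X^0}^2\le YD$, and (2.1) gives
$$\int_I|\xi|^{-1}|f^j|\le2\sqrt2\Big(\|v\|_{X^0}\big(\|z\|_{X^0}+\sqrt{YD}\big)+\|z\|_{X^0}^2+YD\Big).$$
While $Y\le1/6$ we have $2\sqrt2\,YD\le D/2$. Also $2\sqrt2\|v\|_{X^0}\sqrt{YD}\le D/4+8\|v\|_{X^0}^2Y$. Thus, as long as $Y\le1/6$, (4.2) implies
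$$dY+\tfrac14D\,dt\le8\|v\|_{X^0}^2Y\,dt+3\big(\|v\|_{X^0}\|z\|_{X^0}+\|z\|_{X^0}^2\big)dt+d\mathcal M,\tag{4.5}$$
where $\mathcal M$ is a local martingale.

[Step 3] (Stopping) Let $\eta'=\eta/6$ and
$$\sigma=\tau\wedge T\wedge\inf\Big\{t:\ Y_t+\int_0^tD\ge\eta'\ \text{ or }\ Z_t\ge\eta'\Big\}.$$
Then $\|u-v\|_{L^2(0,\sigma;X^0)}\le2\eta'$. By (3.2), $\sigma<\tau$ whenever $\sigma<\infty$.

Multiply (4.5) by $\exp(-8\int_0^t\|v\|_{X^0}^2)$, localize, and use Fatou's lemma. For every $t$ we obtain
$$\tfrac14e^{-8V^2}\,\mathbb E\Big(Y_{t\wedge\sigma}+\int_0^{t\wedge\sigma}D\Big)\le3\,\mathbb E(VZ_\sigma+Z_\sigma^2)\le3(V+1)\,\mathbb E\min(Z_T,1).$$
On $\{\sigma<T\}$ one of the two thresholds is reached. Therefore
$$\mathbb P(\sigma<T)\le\mathbb P(Z_T\ge\eta')+12e^{8V^2}(V+1)\,\mathbb E\min(Z_T,1)/\eta' .$$
Now (4.4) completes the proof. $\square$

The hypothesis on $v$ cannot be dropped.

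**Corollary 4.4.** Suppose that for some $M<\infty$, and along some sequence $\beta\to\infty$, the probabilities $\mathbb P(\tau\ge T,\ \|u\|_{L^2(0,T;X^0)}\le M)$ stay bounded away from zero. Then $v$ exists on $[0,T)$ and $\|v\|_{L^2(0,T;X^0)}\le M$.

*Proof.* Otherwise, by (3.2) for $v$, there is $T'<T$ with $M<\|v\|_{L^2(0,T';X^0)}<\infty$. Theorem 4.3 on $[0,T')$ then gives a contradiction. $\square$

We now give a condition under which (1.3) is globally regular.

**(G.2)** There is $k_0\ge0$ such that, for a.e. $\xi$ with $|\xi|>k_0$, every $a\in\xi^\perp$ with $G(\xi)a=0$ has $a_3=0$.

**Theorem 4.5.** Assume (G.1) and (G.2). For every $u_0\in X^{-1}\cap L^2$ and $\eta>0$,
$$\lim_{\beta\to\infty}\mathbb P\big(\tau=\infty,\ \|u-v\|_{L^2(0,\infty;X^0)}\le\eta\big)=1 .$$
The convergence is uniform on $\{\|u_0\|_{H^1}\le M\}$. On that set, $V\le C$ and
$$\varepsilon_\beta^2\le C\int_{I\cap\{\mu_j\ne0\}}\frac1{\langle\xi\rangle^2(|\xi|+\beta|\mu_j|)^2},\tag{4.6}$$
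with $C=C(M,\nu,k_0)$.

*Proof.* First let $\|u_0\|_{H^1}\le M$. The projection $\Pi$ is orthogonal and commutes with derivatives, so it drops out of energy estimates. In particular,
$$\|v(t)\|^2+2\int_0^t\|\nabla v\|^2\le M^2.\tag{4.7}$$

Put $h=\|\nabla_hv\|$. Testing with $-\Delta_hv$ gives
$$\frac12\frac d{dt}h^2\le-\sum_{k\le2}\sum_{i,j\le3}\int\partial_kv_i\,\partial_iv_j\,\partial_kv_j .$$
We use the cancellation behind one-component regularity criteria [KZ06, ZP10]. Terms with $i=3$ or $j=3$ contain a factor $\nabla v_3$. Let $J=(\partial_kv_i)_{k,i\le2}$. By the Cayley–Hamilton theorem, the remaining terms add up to $(|J|^2-\det J)\operatorname{tr}J$, and $\operatorname{tr}J=-\partial_3v_3$.

By (G.2), $\hat v_3$ is supported in $\{|\xi|\le k_0\}$. Bernstein's inequality then gives
$$\frac d{dt}h^2\le C\|\nabla v_3\|_{L^\infty}\|\nabla v\|\,h\le Ck_0^{3/2}\|\nabla v\|^2h .$$
So $h$ is bounded uniformly in time, by (4.7).

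Next test with $-\Delta v$. Each term $\partial_kv_i\partial_iv_j\partial_kv_j$ contains a horizontal derivative or the factor $\partial_3v_3=-\operatorname{div}_hv_h$. Hence
$$\frac12\frac d{dt}\|\nabla v\|^2+\|\Delta v\|^2\le Ch\|\nabla v\|_{L^4}^2\le\frac12\|\Delta v\|^2+Ch^4\|\nabla v\|^2 .$$
Using (4.7) once more, we conclude that $v$ is global and
$$\int_0^\infty\|\nabla v\|_{H^1}^2dt\le C.\tag{4.8}$$

By (2.1), $V\le C$. Moreover $\|B(v,v)\|_{H^1}\le C\|\nabla v\|_{H^1}^2$, so (4.6) follows from the Cauchy–Schwarz inequality in (4.3). The right side of (4.6) tends to zero by dominated convergence. Theorem 4.3 now applies with $T=\infty$.

If $u_0\in X^{-1}\cap L^2$, Proposition 3.2 gives $v(t_0)\in H^1$ for some $t_0>0$. The same argument from time $t_0$ shows that $V<\infty$. $\square$

## 5 Delay of blow-up without viscosity

In this section $G=K$, $\nu\in[0,1]$, $s>5/2$, $T<\infty$ and $\|u_0\|_{H^s}\le M$. Constants may depend on $s,M,T$, but not on $\beta$ or $\nu$.

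Equation (1.3) now reads
$$\partial_tv+v\cdot\nabla_hv+\nabla_h\pi=\nu\Delta v,\qquad v_3=0,\quad\operatorname{div}_hv=0,\qquad v(0)=Su_0.\tag{5.1}$$
This is the layered flow known from the theory of strongly stratified fluids [MG97, Sc17]. We need a bound that is uniform in $\nu$.

**Lemma 5.1.** Equation (5.1) has a unique solution in $C([0,T];H^s)$, and $\sup_{t\le T}\|v\|_{H^s}\le C$.

*Proof.* The Kato–Ponce inequality [KP88] gives $\frac d{dt}\|v\|_{H^s}\le C\|\nabla v\|_{L^\infty}\|v\|_{H^s}$, and the local theory is classical. By mollification of the datum, it suffices to bound $\|\nabla v\|_{L^\infty}$ for smooth solutions.

Write $\omega=\partial_1v_2-\partial_2v_1$ and $[f]_q=\sup_{x_3}\|f(\cdot,x_3)\|_{L^q}$. By the trace theorem, we can fix $q\in(2,\infty)$ such that $[\nabla v]_2+[\nabla v]_\infty+[\nabla\omega]_q\le C$ at $t=0$.

Let $\mathcal L=\partial_t+v\cdot\nabla_h-\nu\Delta$. If $\mathcal Lf=h$ and $2\le r<\infty$, then $\varphi=\int|f|^rdx_h$ satisfies $\partial_t\varphi-\nu\partial_3^2\varphi\le r[h]_r\varphi^{1-1/r}$. By the maximum principle,
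$$[f(t)]_r\le[f(0)]_r+\int_0^t[h]_r\,dt' .\tag{5.2}$$
This holds for $r=\infty$ too. For $r=2$ and $\operatorname{div}_hf=0$, horizontal gradients in $h$ can be discarded.

Since $\mathcal L\omega=0$, the norms $[\omega]_2$ and $[\omega]_\infty$ are bounded. The logarithmic estimate for the planar Biot–Savart law, applied on each layer, gives
$$\|\nabla_hv\|_{L^\infty}\le C\log(e+[\nabla_h\omega]_q).$$
Also $|\mathcal L\nabla_h\omega|\le|\nabla_hv||\nabla_h\omega|$. So (5.2) bounds $[\nabla_h\omega]_q$ and $\|\nabla_hv\|_{L^\infty}$ on $[0,T]$.

Finally,
$$\mathcal L\partial_3v=-\partial_3v\cdot\nabla_hv-\nabla_h\partial_3\pi,\qquad\mathcal L\partial_3\omega=-\partial_3v\cdot\nabla_h\omega ,$$
and $\|\partial_3v\|_{L^\infty}\le C([\partial_3v]_2+[\partial_3\omega]_q)$. Then (5.2) and the linear Gronwall inequality bound $[\partial_3v]_2+[\partial_3\omega]_q$. $\square$

We next decompose the spectrum of $K$. For $\beta\ge e^4$, put
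$$\ell=\log\beta,\qquad\delta=\frac1{4\sqrt\ell},\qquad A=\lceil\delta^{-1}\log(1+\beta)\rceil\le C\ell^{3/2}.$$
Let $\chi(x)=\cos(\pi x/2)$ for $|x|\le1$, and $\chi(x)=0$ otherwise. For $a=0,\dots,A$ and $\mu\in[0,1]$, define
$$\chi_a(\mu)=\chi\big(\delta^{-1}\log(1+\beta\mu)-a\big),\qquad Q_a=\chi_a(K).$$
Then $\sum_aQ_a^2=I$. On $\mathbb C^3$ the symbol of $Q_a$ is
$$Q_a(\xi)=\chi_a(0)I+\big(\chi_a(\lambda(\xi))-\chi_a(0)\big)R(\xi),$$
and it commutes with $\mathcal P(\xi)$.

**Lemma 5.2.** For divergence-free $u$, let $g(u)=\|u\|_{X^1}+(\beta/\delta)^{1/2}\|u_3\|_{X^1}$. Then, for $U\in L^2$,
$$\sum_a\|[Q_a,u\cdot\nabla]U\|\le C\ell^{3/4}g(u)\sum_a\|Q_aU\| .$$

*Proof.* We use (2.2). Fix $\zeta$, let $\xi=\xi'+\zeta$, and denote evaluation at $\xi'$ by a prime. Put
$$\gamma=|\zeta|\big(|\hat u(\zeta)|+(\beta/\delta)^{1/2}|\hat u_3(\zeta)|\big),\qquad\phi=\log(1+\beta\lambda).$$
Note that $\int\gamma\,d\zeta=g(u)$. We split
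$$Q_a(\xi)-Q_a(\xi')=\big(\chi_a(\lambda)-\chi_a(\lambda')\big)R'+\big(\chi_a(\lambda)-\chi_a(0)\big)(R-R').\tag{5.3}$$
By Minkowski's inequality in $\zeta$, it suffices to estimate the two resulting functions in $L^2(d\xi')$.

[Step 1] (Change of band) We claim that
$$|\hat u(\zeta)\cdot\xi'|\,|\phi-\phi'|\le C\gamma.\tag{5.4}$$
Let $m=\min(|\xi_h|,|\xi_h'|)$. Since $\hat u(\zeta)\cdot\xi'=\hat u(\zeta)\cdot\xi$, we have
$$|\hat u(\zeta)\cdot\xi'|\le|\hat u(\zeta)|\,m+|\hat u_3(\zeta)|\max(|\xi|,|\xi'|).$$
If $m>0$, then $|\phi-\phi'|\le|\log\lambda-\log\lambda'|\le4|\zeta|/m$. On the other hand, $t\mapsto\log(1+\beta t^2)$ has Lipschitz constant $\sqrt\beta$. So (2.4) gives $|\phi-\phi'|\le2\sqrt\beta|\zeta|/\max(|\xi|,|\xi'|)$. This proves (5.4).

For $c=0,\dots,A$, let $E_c=\{\xi':c\le\phi'/\delta<c+1\}$. On $E_c$,
$$|\chi_a(\lambda)-\chi_a(\lambda')|\le\frac{C|\phi-\phi'|}{\delta(1+|a-c|)}.$$
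For $|a-c|\le3$ this is the Lipschitz bound for $\chi$. For $|a-c|\ge4$ we have $\chi_a(\lambda')=0$, while $\chi_a(\lambda)\ne0$ forces $|\phi-\phi'|/\delta\ge|a-c|-2$.

On $E_c$ we also have $\chi_c(\lambda')^2+\chi_{c+1}(\lambda')^2=1$, where $\chi_{A+1}=0$. Thus $\|1_{E_c}R\hat U\|_{L^2}\le\|Q_cU\|+\|Q_{c+1}U\|$. Summing over $a$ and $c$, and using (5.4), we find that the first term of (5.3) contributes at most
$$C\delta^{-1}\log(A+2)\,\gamma\sum_c\|Q_cU\| .$$

[Step 2] (Change of polarization) The second term of (5.3) vanishes if $\xi_h=0$. Otherwise (2.4) and (2.5) give $|R-R'|\le C|\zeta|/|\xi_h|$. This remains true when $\xi_h'=0$, since then $|\zeta|\ge|\xi_h|$. Furthermore,
$$|\hat u(\zeta)\cdot\xi|\le|\xi_h|\big(|\hat u(\zeta)|+\lambda^{-1/2}|\hat u_3(\zeta)|\big),$$
$$|\chi_a(\lambda)-\chi_a(0)|\le C\min(1,\beta\lambda/\delta)\le C\min\big(1,(\beta\lambda/\delta)^{1/2}\big).$$
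The product of these three bounds is at most $C\gamma$. For each $\xi$, at most three values of $a$ give a nonzero term. By the Cauchy–Schwarz inequality in $a$, the total contribution is at most $C(A+1)^{1/2}\gamma\|U\|$.

We have $\|U\|\le\sum_a\|Q_aU\|$ and $\delta^{-1}\log(A+2)+(A+1)^{1/2}\le C\ell^{3/4}$. Integration in $\zeta$ finishes the proof. $\square$

**Theorem 5.3.** Let $s>5/2$, $M,T<\infty$ and $\kappa=(2s-5)/(32s)$. There is $\beta_0=\beta_0(s,M,T)$ such that, for $\beta\ge\beta_0$, $\nu\in[0,1]$ and $\|u_0\|_{H^s}\le M$, the maximal $H^s$ solution of (1.1) with $G=K$ satisfies
$$\mathbb P\big(\tau>T,\ \|u-v\|_{L^2(0,T;W^{1,\infty})}\le\beta^{-\kappa}\big)\ge1-\beta^{-\kappa}.$$
Here $v$ is the solution of (5.1).

*Proof.* We increase $\beta_0$ whenever necessary.

[Step 1] (A Lyapunov function) Put $U=\Lambda^su$, $U_a=Q_aU$ and $h_a=\|U_a\|^2$. Define
$$p=1-\frac1\ell,\qquad\psi_a=(\beta^{-6}+h_a)^{1/2},\qquad\Phi=\sum_{a=0}^A\psi_a^p .$$
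Since $\beta^{1/\ell}=e$, we have
$$\psi_a^{p-1}\le e^3\ \text{ always},\qquad\psi_a\le e^2\psi_a^p\ \text{ while }\Phi\le\beta.\tag{5.5}$$
In particular, $\|U\|\le\sum_a\|U_a\|\le e^2\Phi$ while $\Phi\le\beta$.

Let $b_a=\beta\langle KU_a,U_a\rangle/h_a\in[0,\beta]$, with $b_a=0$ if $h_a=0$. Itô's formula gives
$$dh_a=\big(-2\langle U_a,F_a\rangle-2\nu\|\nabla U_a\|^2+\beta^2\|KU_a\|^2\big)dt+2b_ah_a\,dW,$$
where
$$F_a=[Q_a,u\cdot\nabla]U+Q_a[\Lambda^s,u\cdot\nabla]u .$$
To justify this, first apply a mollifier $J_\epsilon$ to $U_a$. The only extra term involves $[J_\epsilon,u\cdot\nabla]U_a$. By Friedrichs' lemma it is bounded in $L^2$ and tends to zero there.

By Lemma 5.2, (2.3), and the inequality $\sum_a\|Q_af\|\le(A+1)^{1/2}\|f\|$, we have
$$\sum_a\|F_a\|\le C\ell^{3/4}g(u)\sum_a\|U_a\|.\tag{5.6}$$

The normalized spectral measure of $\beta K$ associated with $U_a$ has mean $b_a$. It is supported in $[e^{(a-1)\delta}-1,\,e^{(a+1)\delta}-1]$, an interval of length at most $4\delta(1+b_a)$. So its variance is at most $4\delta^2(1+b_a)^2\le(1+b_a^2)/(2\ell)$. That is,
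$$\beta^2\|KU_a\|^2\le\Big(b_a^2+\frac{1+b_a^2}{2\ell}\Big)h_a.\tag{5.7}$$

We use $2-p=1+1/\ell$ and $h_a/\psi_a^2=1-\beta^{-6}/\psi_a^2$. The contribution of the noise to the drift of $\psi_a^p$ is then
$$\begin{aligned}\frac p2\psi_a^{p-2}\Big(\beta^2\|KU_a\|^2-(2-p)\frac{b_a^2h_a^2}{\psi_a^2}\Big)&\le\frac p2\psi_a^{p-2}\Big(\frac{1-b_a^2}{2\ell}h_a+2\beta^{-4}\Big)\\&\le\psi_a^p+e^3\beta^{-1}.\end{aligned}$$
Combining this with (5.5) and (5.6), we obtain, while $\Phi\le\beta$,
$$d\Phi\le\big(C\ell^{3/4}g(u)+1\big)\Phi\,dt+e^3(A+1)\beta^{-1}dt+m\,dW,\qquad m=p\sum_a\psi_a^{p-2}b_ah_a.\tag{5.8}$$

The coefficient $m$ controls $\beta Ku$. Indeed, (5.5) gives
$$\psi_a^{p-2}h_a\ge e^{-2}h_a/\psi_a\ge e^{-2}(\|U_a\|-\beta^{-3}).$$
Together with (5.7), this shows that while $\Phi\le\beta$,
$$\mathcal N:=\|(I+\beta K)u\|_{H^s}\le C\sum_a(1+b_a)\|U_a\|\le C(\Phi+m+1).\tag{5.9}$$

[Step 2] (Stopping) By Lemma 5.1, there is $L=L(s,M,T)$ with $\int_0^T\|v\|_{X^1}dt\le L$. Define
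$$\sigma=T\wedge\tau\wedge\inf\Big\{t:\ \Phi_t\ge\beta\ \text{ or }\ \int_0^tg(u)\ge L+1\Big\}.$$
Since $\Phi_0\le C\ell^{3/2}<\beta$ and $\|u\|_{H^s}\le e^2\beta$ before $\sigma$, Proposition 3.2 gives $\sigma<\tau$.

Let $\Theta_t=\exp\big(-\int_0^t(C\ell^{3/4}g(u)+1)\big)$, with $C$ as in (5.8). On $[0,\sigma]$ we have $\Theta\ge e^{-C'\ell^{3/4}}$. By (5.8),
$$N_t:=\Phi_0+e^3(A+1)\beta^{-1}T+\int_0^{t\wedge\sigma}\Theta\,m\,dW\ \ge\ (\Theta\Phi)_{t\wedge\sigma}\ \ge0,$$
and $N_0\le C\ell^{3/2}$. By Lemma 2.1, the event
$$\Omega_\beta=\{\sup_tN_t<\beta^{2\kappa},\ \langle N\rangle_\infty<\beta^{4\kappa}\}$$
has probability at least $1-\beta^{-\kappa}$.

The factor $e^{C'\ell^{3/4}}$ grows more slowly than every power of $\beta$. Hence (5.9) gives, on $\Omega_\beta$,
$$\sup_{t\le\sigma}\big(\Phi+\|u\|_{H^s}\big)+\|\mathcal N\|_{L^2(0,\sigma)}\le\beta^{3\kappa}.\tag{5.10}$$
From now on we work on $\Omega_\beta$.

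[Step 3] (The forced part is small) Since $s>5/2$, the sum of $\rho^3\langle\rho\rangle^{2-2s}$ over dyadic $\rho$ is finite. Lemma 2.2 therefore yields
$$\int_{\lambda>0}\frac{\langle\xi\rangle^{2-2s}}{(1+\beta\lambda)^2}d\xi\le\frac C\beta,\qquad\int_{\lambda>0}\frac{\lambda\,\langle\xi\rangle^{2-2s}}{(1+\beta\lambda)^2}d\xi\le\frac1\beta\int_{\lambda>0}\frac{\langle\xi\rangle^{2-2s}}{1+\beta\lambda}d\xi\le\frac{C\ell}{\beta^2}.$$
Recall that $|\hat u_3|=\sqrt\lambda\,|R\hat u|$. By the Cauchy–Schwarz inequality,
$$\|Ru\|_{X^0}+\|Ru\|_{X^1}\le C\beta^{-1/2}\mathcal N,\qquad(\beta/\delta)^{1/2}\|u_3\|_{X^1}\le C\ell^{3/4}\beta^{-1/2}\mathcal N.\tag{5.11}$$

[Step 4] (The unforced part is close to $v$) Put $w=Su-v$, so that $u=v+w+Ru$ and $w(0)=0$. Because $SK=0$, the equation for $w$ contains no noise:
$$\partial_tw-\nu\Delta w=-S\big(B(u,w)+B(u,Ru)+B(w+Ru,v)\big).$$
Testing with $w$ gives
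$$\frac d{dt}\|w\|\le\|v\|_{X^1}\|w\|+\|u\|\,\|Ru\|_{X^1}+\|\nabla v\|\,\|Ru\|_{X^0}.$$
By (5.10) and (5.11), $\sup_{t\le\sigma}\|w\|\le C\beta^{-1/2+6\kappa}$. Also $\sup_{t\le\sigma}\|w\|_{H^s}\le C\beta^{3\kappa}$.

Let $\theta=1-5/(2s)=16\kappa$. Splitting into low and high frequencies gives, on $[0,\sigma]$,
$$\|w\|_{X^0}+\|w\|_{X^1}\le C\|w\|^\theta\|w\|_{H^s}^{1-\theta}\le C\beta^{-\theta/2+6\kappa}=C\beta^{-2\kappa}.$$
Since $\kappa<1/16$, this bound and (5.10), (5.11) imply
$$\|u-v\|_{L^2(0,\sigma;X^0\cap X^1)}\le C\beta^{-2\kappa},\qquad\int_0^\sigma g(u)\,dt\le L+C\beta^{-2\kappa}<L+1 .$$
Also $\Phi\le\beta^{3\kappa}<\beta$ on $[0,\sigma]$. So neither threshold in the definition of $\sigma$ is reached. Hence $\sigma=T<\tau$ on $\Omega_\beta$, and the theorem follows. $\square$

## 6 Application to some examples

In this section $\nu>0$.

### 6.1 Noise in the vertical velocity

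The operator $K$ satisfies (G.2) with $k_0=0$. Theorem 4.5 thus applies to all data in $X^{-1}\cap L^2$, and in particular to all data in $H^s$ with $s>1/2$. For $H^1$ data we obtain a rate. This settles the question in [BK26, Remark 2.8(2)].

**Theorem 6.1.** Let $G=K$ and $M<\infty$. There is $C=C(M,\nu)$ such that, for $\|u_0\|_{H^1}\le M$, $\beta\ge2$ and $0<\eta\le1$,
$$\mathbb P\big(\tau=\infty,\ \|u-v\|_{L^2(0,\infty;L^\infty)}\le\eta\big)\ge1-C\eta^{-1}\beta^{-1/2}(\log\beta)^{3/2}.$$
Here $v$ is the global solution of (5.1).

*Proof.* Apply Lemma 2.2 with $F(\theta)=(\rho+\beta\theta)^{-2}$ and sum over dyadic $\rho$. By (4.6),
$$\varepsilon_\beta^2\le C\sum_\rho\frac{\rho^3}{\langle\rho\rangle^2}\cdot\frac1{\rho(\rho+\beta)}\le C\,\frac{\log\beta}\beta .$$
Now use Theorem 4.3 with $T=\infty$. $\square$

### 6.2 Noise at small scales and smoothing noise

Condition (G.2) ignores low frequencies and requires no lower bound on the nonzero eigenvalues. So Theorem 4.5 gives the following.

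**Theorem 6.2.** Let $\varphi$ be a bounded, measurable, real and even function on $\Xi$, which is nonzero outside a bounded set. Let $G(\xi)=\varphi(\xi)\lambda(\xi)R(\xi)$. Then $\mathbb P(\tau=\infty)\to1$ as $\beta\to\infty$, uniformly for $u_0$ in bounded subsets of $H^1$.

For $\varphi=1_{\{|\xi|>k_0\}}$, the noise acts only on the arbitrarily small scales of one component. For $\varphi=e^{-|\xi|^2}$, the noise coefficient is infinitely smoothing.

### 6.3 Noise in one helicity

Let $G=\frac12(I-(-\Delta)^{-1/2}\operatorname{curl})$, the projection onto fields of negative helicity. It satisfies (G.1) but not (G.2). In this case (1.3) is the helically decimated system of Biferale and Titi [BT13].

**Theorem 6.3.** For this $G$, the conclusions of Theorem 4.5 hold.

*Proof.* Only (4.8) has to be checked, and we follow [BT13]. On $\ker G$ we have $\operatorname{curl}v=(-\Delta)^{1/2}v$. Since $\langle B(v,v),\operatorname{curl}v\rangle=0$, testing (1.3) with $\operatorname{curl}v$ bounds $v$ in $L^\infty(0,\infty;\dot H^{1/2})\cap L^2(0,\infty;\dot H^{3/2})$. By interpolation, $\int_0^\infty\|\nabla v\|^4dt\le C(M,\nu)$. The standard inequality
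$$\frac d{dt}\|\nabla v\|^2+\nu\|\Delta v\|^2\le C\|\nabla v\|^6,$$
together with Gronwall's lemma and the energy identity, gives (4.8). $\square$
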